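\documentclass[acmlarge,nonacm]{acmart}

\usepackage{mathpartir}
\usepackage{stmaryrd}
\usepackage{enumitem}
\allowdisplaybreaks
\setcopyright{none}

\newcommand{\mint}{\textsc{Mint}}
\newcommand{\lock}{\blacksquare}
\newcommand{\tr}{\mathord{|}}
\newcommand{\Se}{\mathsf{Se}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\ze}{\mathsf{ze}}
\newcommand{\su}{\mathsf{su}\,}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\dorec}{\mathsf{rec}{\cdot}}
\newcommand{\bx}{\mathsf{box}\,}
\newcommand{\unbox}{\mathsf{unbox}}
\newcommand{\wk}{\mathsf{wk}}
\newcommand{\Ud}{\mathsf{U}}
\newcommand{\Nd}{\mathsf{N}}
\newcommand{\Pid}{\mathsf{Pi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\body}{\mathsf{body}}
\newcommand{\Rb}{\mathsf{R}}
\newcommand{\nbe}{\mathsf{nbe}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\ev}[1]{\llbracket #1 \rrbracket}
\newcommand{\evv}[2]{\llbracket #1 \,\|\, #2 \rrbracket}
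\newcommand{\up}[1]{{\uparrow^{#1}}}
\newcommand{\dn}[1]{{\downarrow^{#1}}}
\newcommand{\p}[1]{\boldsymbol{#1}}
\newcommand{\rb}{\mathrel{\triangleleft}}

\begin{document}

\title{One Model for Normalization by Evaluation in Kripke-style Modal Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that Hu and Pientka's normalization by evaluation algorithm for
  Kripke-style modal dependent type theory terminates and is complete and sound, for
  $K$, $T$, $K4$ and $S4$ at once. One logical relation replaces their two models,
  $\square$ is handled as a case of $\Pi$, and modal transformations do not occur in the
  model.
\end{abstract}

\maketitle

\section{Introduction}

A dependent type checker has to decide equivalence of terms, so each new modality calls
for a normalization theorem. In the Kripke style of Davies and Pfenning~\cite{DP}, terms
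are typed in a stack of contexts. The introduction form of $\square$ pushes an empty
context, and the elimination form $\unbox_n$ pops $n$ contexts. The set $L$ of permitted
levels $n$ selects the logic:
\[
  K: L = \{1\} \qquad T: L = \{0,1\} \qquad K4: L = \mathbb{N}\setminus\{0\} \qquad
  S4: L = \mathbb{N}.
\]
Hu and Pientka~\cite{HP} add this modality to Martin-L\"of type theory with cumulative
universes, natural numbers with large elimination, and $\eta$ laws for $\Pi$ and
$\square$. The result is called \mint. Their main theorem concerns a normalization by
evaluation (NbE) algorithm over an untyped domain. It says that equivalent terms are sent
to the same normal form (\emph{completeness}) and that each well-typed term is equivalent
to its normal form (\emph{soundness}). We prove this theorem again, for the same calculus
and the same algorithm (Theorem~\ref{thm:main}).

\subsection{Existing Proofs}

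The proof in~\cite{HP} and its mechanized successor~\cite{HJP} follow Abel~\cite{Abel} in
building two models. A model of partial equivalence relations (PERs) gives completeness.
A gluing model, defined by recursion over the first, gives soundness. Each has its own
realizability theorem, cumulativity proof and fundamental theorem. Each must also be
stable under changes to the number of contexts in the stack: the first quantifies over
\emph{untyped modal transformations}, the second over \emph{restricted weakenings}. The
division into two models is also used for idempotent $S4$~\cite{GSB} and in recent work
without modalities~\cite{Hu26}.

Proof-relevant gluing~\cite{AK,Coquand} needs only one model, and Gratzer~\cite{Gratzer}
extends it to multimodal type theory. These results concern algebraic syntax modulo
conversion, and the modalities of~\cite{Gratzer} are eliminated by pattern matching. They
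do not cover the unannotated terms of \mint, its $\eta$ law for $\square$, or the
termination of an untyped evaluator. Felicissimo, Lennon-Bertrand and Leray~\cite{FLL}
pass from such results to an algorithm based on weak-head reduction, for a theory without
modalities or cumulativity.

\subsection{Three Simplifications}

\paragraph{Pairs of values.}
We relate a term to a \emph{pair} of values, and let a pair have a readback only if its
components have the same one. The usual soundness argument, applied to pairs, then proves
completeness too. This is an untyped counterpart of the merging of models by Altenkirch
and Kaposi~\cite{AK}. Binary relations that carry syntactic equations also appear in proofs
about conversion algorithms~\cite{AOV}.

\paragraph{One binder.}
We read $\square T$ as a function type whose arguments are $\unbox$ levels. The analogy
is known from tick calculi~\cite{BGM} and is developed by Gratzer et al.~\cite{GCKGB}. For
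\mint{} it is exact enough that the rules, the algorithm and the model can each be stated
once for both connectives.

\paragraph{Local extensions.}
To show that a box can be opened at level $k$, the completeness proof of~\cite{HP} applies
the induction hypothesis at level $1$ and transports the result along a modal
transformation. We apply the induction hypothesis at level $k$ directly. The model then
has to be stable only under adding variables to the topmost context, which does not change
values at all. The closest precedent is the simply typed model of Valliappan, Ruch and
Tom\'e Corti\~nas~\cite{VRT}, where $\square$ quantifies over accessible worlds and
weakenings preserve the number of locks.

\subsection{Contributions}

In comparison with~\cite{HP,HJP}, the proof below
\begin{itemize}
\item has one model, one realizability theorem and one fundamental theorem;
\item has one case for $\Pi$ and $\square$ together;
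\item confines modal transformations to one untyped equation (Lemma~\ref{lem:body}) and
  does without restricted weakenings;
\item obtains cumulativity as an inclusion of rules, with no lowering lemma;
\item treats all equational axioms in one lemma, and needs no semantic judgment for
  well-formed stacks.
\end{itemize}
We take the calculus and the algorithm from~\cite{HP}, and the pattern of realizability
from~\cite{Abel}. No result of either is assumed. The elementary
Lemmas~\ref{lem:syn}, \ref{lem:evtrunc} and~\ref{lem:body} have counterparts in~\cite{HP}
and are proved here. Unlike~\cite{HJP}, our proof has not been mechanized.

\section{\mint{} with One Binder}

In this section, we restate \mint{} in a notation that merges $\Pi$ and $\square$. Fix one
of the four sets $L$. We use de Bruijn indices, the concrete naming convention proposed
in~\cite{HP}, and write a stack as a single list in which a lock $\lock$ begins a new
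context.
\begin{align*}
  s,t,u,M,S,T &::= v_x \mid \Se_i \mid \Nat \mid \ze \mid \su t \mid \rec(M,s,u,t)
     \mid \Pi B.T \mid \lambda t \mid \bx t \mid t\,e \mid t[\sigma] \tag{Terms}\\
  B &::= S \mid \lock \tag{Binders}\\
  e &::= s \mid n \tag{Operands, $n\in\mathbb{N}$}\\
  \sigma,\delta &::= I \mid \wk \mid (\sigma,e) \mid \sigma\circ\delta \tag{Substitutions}\\
  \Gamma,\Delta &::= \cdot \mid \Gamma.B \tag{Context stacks}
\end{align*}
Here $\Pi\lock.T$ is $\square T$, the application $t\,n$ is $\unbox_n\,t$, and
$(\sigma,n)$ is the substitution $\sigma;\Uparrow^n$ of~\cite{HP}. We write $\lambda_B t$
for $\lambda t$ if $B$ is a type and for $\bx t$ if $B=\lock$.

\subsection{Truncation}

The stack $\Gamma\tr n$ is $\Gamma$ without its top $n$ contexts. Thus
$\Gamma\tr 0=\Gamma$, and for $n>0$ we have $(\Gamma.S)\tr n=\Gamma\tr n$ and
$(\Gamma.\lock)\tr n=\Gamma\tr(n-1)$, while $\cdot\tr n$ is undefined. A substitution has a
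truncation $\sigma\tr n$ and a truncation offset, which we write $n[\sigma]$. We set
$0[\sigma]=0$ and $\sigma\tr 0=\sigma$, and for $n>0$,
\[
\begin{array}{c|cccc}
  \sigma & I \text{ or } \wk & (\delta,s) & (\delta,k) & \delta\circ\delta' \\ \hline
  n[\sigma] & n & n[\delta] & k+(n-1)[\delta] & n[\delta][\delta'] \\
  \sigma\tr n & I & \delta\tr n & \delta\tr(n-1) & (\delta\tr n)\circ(\delta'\tr n[\delta])
\end{array}
\]
The following conventions let one rule serve both kinds of binder.
\begin{itemize}
\item Truncation by a term does nothing: $\Gamma\tr s=\Gamma$ and $\sigma\tr s=\sigma$.
  Also $\lock[\sigma]=\lock$.
\item The premises $\Gamma\vdash\lock:\Se_i$ and $\Gamma\vdash\lock\approx\lock:\Se_i$ are
  vacuous.
\item $\Gamma\vdash n:\lock$ and $\Gamma\vdash n\approx n:\lock$ mean that $\vdash\Gamma$,
  that $n\in L$, and that $\Gamma\tr n$ is defined.
\item Under a type binder, $g:=v_0$ and $q\sigma:=(\sigma\circ\wk,v_0)$. Under a lock,
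  $g:=1$ and $q\sigma:=(\sigma,1)$.
\end{itemize}

\subsection{Typing and Equivalence Rules}

Let $\nu:=(\wk\circ\wk,\su v_1)$. The typing rules are
\begin{mathpar}
  \inferrule{ }{\vdash\cdot}

  \inferrule{\vdash\Gamma \\ \Gamma\vdash B:\Se_i}{\vdash\Gamma.B}

  \inferrule{\vdash\Gamma}{\Gamma\vdash I:\Gamma}

  \inferrule{\vdash\Gamma.S}{\Gamma.S\vdash\wk:\Gamma}

  \inferrule{\Gamma'\vdash\sigma:\Gamma'' \\ \Gamma\vdash\delta:\Gamma'}
            {\Gamma\vdash\sigma\circ\delta:\Gamma''}

  \inferrule{\Gamma\tr e\vdash\sigma:\Delta \\ \Delta\vdash B:\Se_i \\ \Gamma\vdash e:B[\sigma]}
            {\Gamma\vdash(\sigma,e):\Delta.B}

  \inferrule{\Delta\vdash t:T \\ \Gamma\vdash\sigma:\Delta}{\Gamma\vdash t[\sigma]:T[\sigma]}

  \inferrule{\vdash\Gamma.S_x\cdots S_0}{\Gamma.S_x\cdots S_0\vdash v_x:S_x[\wk]^{x+1}}

  \inferrule{\Gamma\vdash B:\Se_i \\ \Gamma.B\vdash T:\Se_i}{\Gamma\vdash\Pi B.T:\Se_i}

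  \inferrule{\Gamma\vdash B:\Se_i \\ \Gamma.B\vdash t:T}{\Gamma\vdash\lambda_B t:\Pi B.T}

  \inferrule{\Gamma\tr e\vdash B:\Se_i \\ (\Gamma\tr e).B\vdash T:\Se_i \\
             \Gamma\tr e\vdash t:\Pi B.T \\ \Gamma\vdash e:B}
            {\Gamma\vdash t\,e:T[I,e]}

  \inferrule{\vdash\Gamma}{\Gamma\vdash\Se_i:\Se_{i+1}}

  \inferrule{\vdash\Gamma}{\Gamma\vdash\Nat:\Se_i}

  \inferrule{\vdash\Gamma}{\Gamma\vdash\ze:\Nat}

  \inferrule{\Gamma\vdash t:\Nat}{\Gamma\vdash\su t:\Nat}

  \inferrule{\Gamma.\Nat\vdash M:\Se_i \\ \Gamma\vdash s:M[I,\ze] \\
             \Gamma.\Nat.M\vdash u:M[\nu] \\ \Gamma\vdash t:\Nat}
            {\Gamma\vdash\rec(M,s,u,t):M[I,t]}
\end{mathpar}
The equivalences $\Gamma\vdash t\approx t':T$ and $\Gamma\vdash\sigma\approx\sigma':\Delta$
are symmetric and transitive. Each term or substitution former has a congruence rule,
whose premises are those of its typing rule together with equivalences between
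corresponding components. Stack equivalence is generated by $\vdash\cdot\approx\cdot$ and
the following rule: $\vdash\Gamma.B\approx\Gamma'.B'$ if $\vdash\Gamma\approx\Gamma'$,
$\Gamma\vdash B:\Se_i$, $\Gamma'\vdash B':\Se_i$, and $B\approx B':\Se_i$ holds in both
stacks. In any typing or equivalence, the \emph{conversion} rules replace the type or the
codomain by an equivalent one, and \emph{cumulativity} replaces the type $\Se_i$ by
$\Se_{i+1}$.

We divide the axioms into two groups. The \emph{first group} is
\begin{align*}
  t[I] &\approx t:T &
  t[\sigma\circ\delta] &\approx t[\sigma][\delta]:T[\sigma\circ\delta]\\
  v_0[\sigma,s] &\approx s:S[\sigma] &
  v_{x+1}[\sigma,s] &\approx v_x[\sigma]:T[\sigma]\\
  v_x[\wk] &\approx v_{x+1}:T[\wk] &
  \Se_i[\sigma] &\approx\Se_i:\Se_{i+1}\\
  \Nat[\sigma] &\approx\Nat:\Se_i &
  \ze[\sigma] &\approx\ze:\Nat\\
  (\su t)[\sigma] &\approx\su(t[\sigma]):\Nat &
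  (t\,e)[\sigma] &\approx t[\sigma\tr e]\;e[\sigma]:T[\sigma\tr e,e[\sigma]]\\
  \rec(M,s,u,\ze) &\approx s:M[I,\ze] &
  \rec(M,s,u,\su t) &\approx u[I,t,\rec(M,s,u,t)]:M[I,\su t]\\
  (\lambda_B t)\,e &\approx t[I,e]:T[I,e] &
  (\sigma\circ\delta)\circ\delta' &\approx\sigma\circ(\delta\circ\delta')\\
  \sigma\circ I &\approx\sigma &
  I\circ\sigma &\approx\sigma\\
  \wk\circ(\sigma,s) &\approx\sigma &
  (\sigma,e)\circ\delta &\approx(\sigma\circ(\delta\tr e),e[\delta])\\
  \sigma &\approx(\wk\circ\sigma,v_0[\sigma]):\Delta.S &
  \sigma &\approx(\sigma\tr 1,1[\sigma]):\Delta.\lock
\end{align*}
and the \emph{second group} is
\begin{gather*}
  (\Pi B.T)[\sigma]\approx\Pi B[\sigma].T[q\sigma]:\Se_i \qquad\qquad
  (\lambda_B t)[\sigma]\approx\lambda_B(t[q\sigma]):(\Pi B.T)[\sigma]\\
  \rec(M,s,u,t)[\sigma]\approx\rec(M[q\sigma],s[\sigma],u[qq\sigma],t[\sigma]):M[\sigma,t[\sigma]]\\
  t\approx\lambda(t[\wk]\,v_0):\Pi S.T \qquad\qquad t\approx\bx(t\,1):\Pi\lock.T
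\end{gather*}
The premises of an axiom are the judgments about its constituents from which the typing
rules type its left side. The two $\eta$ axioms also have the formation premises of their
type. Some of these premises are absent or optional in~\cite{HP}. The next lemma shows that
this makes no difference.

\section{Syntactic Properties}

\subsection{Presupposition}

For well-typed constituents, the axioms give
\begin{equation}\label{eq:derived}
\begin{gathered}
  (I,e)\circ\sigma\approx(\sigma\tr e,e[\sigma]) \qquad
  q\sigma\circ(\delta,e)\approx(\sigma\circ\delta,e) \qquad qI\approx I\\
  \nu\circ(\sigma,t,s)\approx(\sigma,\su t) \qquad
  (\lambda_B t)[\sigma]\,e\approx t[\sigma,e].
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:syn}
  \leavevmode
  \begin{enumerate}
  \item If $\Gamma\vdash\sigma:\Delta$ and $\Delta\tr n$ is defined, then
    $\Gamma\tr n[\sigma]\vdash\sigma\tr n:\Delta\tr n$. If also $n\in L$, then
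    $n[\sigma]\in L$.
  \item If $\vdash\Gamma\approx\Gamma'$, then each typing or equivalence in $\Gamma$ holds
    in $\Gamma'$.
  \item The stacks and the type of a derivable judgment are well formed, and both sides of
    a derivable equivalence are well typed.
  \item Omitting premises that follow from the others by (3) and inversion does not change
    the derivable judgments. In particular, they are those of~\cite{HP}.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By induction, equivalence is reflexive on well-typed expressions. Likewise stack
  equivalence is symmetric, relates well-formed stacks, and is preserved by truncation.

  (1) Induction on the typing of $\sigma$. The case $(\delta,k)$ uses
  $(\Gamma\tr k)\tr m=\Gamma\tr(k+m)$, and composition uses the induction hypothesis (IH)
  twice. The same induction gives $n[\sigma]\ge n$ if $0\notin L$, and $n[\sigma]\le n$ if
  $L\subseteq\{0,1\}$. This proves the second claim for all four $L$.

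  (2) Induction on the derivation. For a premise in $\Gamma\tr n$, truncate the stack
  equivalence. For a premise under a binder, extend it by reflexivity. This is possible
  because the binder is $\lock$, or is $\Nat$, or is typed by another premise. The rules
  for $v_x$, $v_x[\wk]$, $I$ and $\wk$ read their type or codomain from the stack, and are
  followed by a conversion.

  (3) Induction on the derivation. In a typing rule, the type of the conclusion is obtained
  by a formation rule or by substitution into a well-formed type. In a congruence rule,
  apply the typing rule to the right-hand components, after adjusting their stacks by (2)
  and their types by conversion. The resulting type is equivalent to the stated one by
  congruence. In an axiom, apply the typing rules to each side, using (1) for truncations.
  The types to be matched are equivalent by the axioms that move substitutions and the
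  first four equations of~\eqref{eq:derived}. The longest instance is the one for
  $u[qq\sigma]$, where both $M[\nu][qq\sigma]$ and $M[q\sigma][\nu]$ are equivalent to
  $M[\sigma\circ\wk\circ\wk,\su v_1]$.

  (4) A typing of $\Pi B.T$ ends in the formation rule followed by conversions and
  cumulativity, so it contains typings of $B$ and $T$. Similarly $\vdash\Gamma.B$ contains
  a typing of $B$. The omitted premises can therefore be restored by induction on
  derivations.
\end{proof}

From now on we use (2), (3), the axioms and~\eqref{eq:derived} without comment. A judgment
at $\Se_\omega$ means that judgment at some $\Se_i$. By cumulativity, finitely many such
judgments hold at a common level.

\subsection{Local Extensions}

We write $\Delta'\ge\Delta$ if $\vdash\Delta'$ and $\Delta'=\Delta.S_1\cdots S_m$ for some
$m\ge 0$. No lock is added. To move from $\Delta$ to $\Delta'$ we put
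$t^+:=t[\wk]\cdots[\wk]$ and $\sigma^+:=(\cdots(\sigma\circ\wk)\cdots)\circ\wk$, each with
$m$ weakenings, and $n^+:=n$ and $\lock^+:=\lock$. The number $m$ is always determined by
the stack in which the expression is used.

\begin{lemma}\label{lem:local}
  If $\Delta'\ge\Delta$ and $\Delta\tr e$ is defined, then $\Delta'\tr e\ge\Delta\tr e$.
  For $t\,e$ and $(\sigma,e)$ well typed in $\Delta$, we have $(t\,e)^+\approx t^+e^+$ and
  $(\sigma,e)^+\approx(\sigma^+,e^+)$, where $t$ and $\sigma$ are moved from $\Delta\tr e$
  to $\Delta'\tr e$.
\end{lemma}
\begin{proof}
  Apply the substitution axiom for $t\,e$ or $(\sigma,e)$ once for each weakening. If $e$
  is a term or $0$, truncation does nothing. If $e=n>0$, then $\Delta'\tr n=\Delta\tr n$,
  $\wk\tr n=I$ and $n[\wk]=n$.
\end{proof}

This closure under truncation is the reason why local extensions suffice for the model.

\section{Untyped Domain and Evaluation}

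In this section, we restate the algorithm of~\cite{HP} and prove the two equations about it
that the model needs.
\begin{align*}
  a,b,f,A &::= \Ud_i \mid \Nd \mid \ze \mid \su a \mid \Pid(D,F) \mid \Lambda F \mid \up{A}c
    \tag{Values}\\
  D &::= A \mid \lock \qquad\qquad d ::= a \mid k \tag{Binders and operands}\\
  F,G &::= \langle t,\rho\rangle \mid \langle a\rangle \tag{Bodies}\\
  c,C &::= z \mid c\,(\dn{A}a) \mid c\,k \mid \rec(F,a,G,c) \tag{Neutral values, $z\in\mathbb{N}$}\\
  \rho &::= \one \mid (\rho,d) \tag{Environments}
\end{align*}
The values $\Pid(\lock,\langle A\rangle)$, $\Lambda\langle a\rangle$ and $c\,k$ are the
semantic $\square A$, $\mathsf{box}(a)$ and $\unbox(k,c)$. We let $\dn{\lock}k:=k$. An
environment in~\cite{HP} is a stream of local environments, each with an offset. We list
each offset before the values of its local environment. The empty environment $\one$ is an
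infinite sequence of offsets $1$, so we identify $\one$ with $(\one,1)$.

We define $n[\rho]$ and $\rho\tr n$ by the same clauses as for substitutions $(\delta,e)$.
Truncation by a value does nothing. Directly from the clauses,
\begin{equation}\label{eq:add}
  (n+m)[\rho]=n[\rho]+m[\rho\tr n] \qquad\qquad \rho\tr(n+m)=(\rho\tr n)\tr m.
\end{equation}
An \emph{untyped modal transformation} $\kappa$ is an environment that contains only
offsets. It acts on the domain componentwise, fixing terms and variables $z$, except that
\[
  \langle a\rangle[\kappa]=\langle a[\kappa,1]\rangle \qquad
  (c\,k)[\kappa]=c[\kappa\tr k]\;k[\kappa] \qquad
  (\rho,d)[\kappa]=(\rho[\kappa\tr d],d[\kappa]) \qquad \one[\kappa]=\kappa.
\]
The last two clauses agree on $\one=(\one,1)$.

\subsection{Evaluation}

The following clauses define partial functions by recursion. Evaluation sends $\Se_i$,
$\Nat$, $\ze$ and $\lock$ to $\Ud_i$, $\Nd$, $\ze$ and $\lock$, and commutes with
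$\mathsf{su}$. Further,
\begin{align*}
  \ev{v_x}(\rho,a_x,\dots,a_0) &= a_x & \ev{I}\rho &= \rho\\
  \ev{t[\sigma]}\rho &= \ev{t}(\ev{\sigma}\rho) & \ev{\wk}(\rho,a) &= \rho\\
  \ev{t\,e}\rho &= \ev{t}(\rho\tr e)\cdot\ev{e}\rho &
    \ev{(\sigma,e)}\rho &= (\ev{\sigma}(\rho\tr e),\ev{e}\rho)\\
  \ev{n}\rho &= n[\rho] & \ev{\sigma\circ\delta}\rho &= \ev{\sigma}(\ev{\delta}\rho)\\
  \ev{\Pi B.T}\rho &= \Pid(\ev{B}\rho,\body_B(T,\rho)) & \body_S(t,\rho) &= \langle t,\rho\rangle\\
  \ev{\lambda_B t}\rho &= \Lambda\,\body_B(t,\rho) &
    \body_\lock(t,\rho) &= \langle\ev{t}(\rho,1)\rangle\\
  \ev{\rec(M,s,u,t)}\rho &= \dorec(\langle M,\rho\rangle,\ev{s}\rho,\langle u,\rho\rangle,\ev{t}\rho).
\end{align*}
Instantiation of bodies, application and recursion are given by
\begin{gather*}
  \langle t,\rho\rangle(a)=\ev{t}(\rho,a) \qquad
  \langle t,\rho\rangle(a,b)=\ev{t}(\rho,a,b) \qquad
  \langle a\rangle(k)=a[\one,k]\\
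  \Lambda F\cdot d=F(d) \qquad
  (\up{\Pid(D,F)}c)\cdot d=\up{F(d)}(c\,(\dn{D}d))\\
  \dorec(F,a,G,\ze)=a \qquad
  \dorec(F,a,G,\su b)=G(b,\dorec(F,a,G,b))\\
  \dorec(F,a,G,\up{\Nd}c)=\up{F(\up{\Nd}c)}\rec(F,a,G,c).
\end{gather*}

\begin{lemma}\label{lem:evtrunc}
  If $\ev{\sigma}\rho$ is defined, then $n[\ev{\sigma}\rho]=n[\sigma][\rho]$ and
  $(\ev{\sigma}\rho)\tr n=\ev{\sigma\tr n}(\rho\tr n[\sigma])$.
\end{lemma}
\begin{proof}
  The case $n=0$ is trivial. For $n>0$ we use induction on $\sigma$. The cases $I$ and
  $\wk$ hold by definition, $(\delta,s)$ is the IH, $(\delta,k)$ is the IH for $n-1$
  followed by~\eqref{eq:add}, and composition is the IH twice.
\end{proof}

\begin{lemma}\label{lem:body}
  Let $F=\body_B(t,\rho)$ be defined. Let $d$ be a value if $B$ is a type, and an offset if
  $B=\lock$. Then $F(d)=\ev{t}(\rho,d)$, and each side is defined if the other is.
\end{lemma}
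\begin{proof}
  For a type this is the definition. For a lock, we first obtain from~\eqref{eq:add}, by
  induction on $n$,
  \begin{equation}\label{eq:act}
    n[\rho[\kappa]]=n[\rho][\kappa] \qquad\qquad
    \rho[\kappa]\tr n=(\rho\tr n)[\kappa\tr n[\rho]].
  \end{equation}
  Structural induction gives $X[\one]=X$ and $X[\kappa][\kappa']=X[\kappa[\kappa']]$ for
  every element $X$ of the domain. The cases $c\,k$ and $(\rho,k)$ use~\eqref{eq:act}, and
  $\langle a\rangle$ uses $(\kappa,1)[\kappa',1]=(\kappa[\kappa'],1)$.

  Next we show that, whenever the left sides are defined,
  \[
    (\ev{t}\rho)[\kappa]=\ev{t}(\rho[\kappa]) \qquad
    F(d)[\kappa]=F[\kappa\tr d](d[\kappa]) \qquad
    (f\cdot d)[\kappa]=f[\kappa\tr d]\cdot d[\kappa],
  \]
  and that $\kappa$ likewise commutes with $\ev{\sigma}$, $G(a,b)$ and $\dorec$. The proof
  is a simultaneous induction on the computation. The clauses for $t\,e$ and $(\sigma,e)$
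  use~\eqref{eq:act}. The clause for $\body_\lock$ uses
  $(\rho,1)[\kappa,1]=(\rho[\kappa],1)$. For $\langle a\rangle(k)$ we compute
  \[
    a[\one,k][\kappa]=a[\kappa\tr k,k[\kappa]]=a[\kappa\tr k,1][\one,k[\kappa]]
    =(\langle a\rangle[\kappa\tr k])(k[\kappa]).
  \]
  The other clauses follow from the IH and the definition of the action. Finally,
  $(\ev{t}(\rho,1))[\one,k]=\ev{t}(\rho[\one],k)=\ev{t}(\rho,k)$.
\end{proof}

Modal transformations play no further part in the proof.

\subsection{Readback Functions}

We write $\Rb_\Delta$ for all three readback functions: of types $A$, of typed values
$\dn{A}a$ and of neutral values $c$. They depend only on the pattern of variables and locks
in $\Delta$, so we may write $\Delta.D$ for that pattern with one more variable or lock.
Let $\#\Delta$ be the number of variables in the topmost context. The fresh operands are
$\gamma_\Delta(A):=\up{A}\#\Delta$ and $\gamma_\Delta(\lock):=1$. With
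$\gamma=\gamma_\Delta(D)$,
\begin{gather*}
  \Rb_\Delta(\Ud_i)=\Se_i \qquad \Rb_\Delta(\Nd)=\Nat \qquad
  \Rb_\Delta(\up{A}c)=\Rb_\Delta(c) \qquad \Rb_\Delta(\lock)=\lock \qquad \Rb_\Delta(k)=k\\
  \Rb_\Delta(\Pid(D,F))=\Pi\,\Rb_\Delta(D).\Rb_{\Delta.D}(F(\gamma)) \qquad
  \Rb_\Delta(\dn{\Pid(D,F)}f)=\lambda_D\,\Rb_{\Delta.D}(\dn{F(\gamma)}(f\cdot\gamma))\\
  \Rb_\Delta(\dn{\Ud_i}A)=\Rb_\Delta(A) \qquad \Rb_\Delta(\dn{\Nd}\ze)=\ze \qquad
  \Rb_\Delta(\dn{\Nd}\su a)=\su\Rb_\Delta(\dn{\Nd}a)\\
  \Rb_\Delta(\dn{\Nd}\up{\Nd}c)=\Rb_\Delta(\dn{\up{A}C}\up{A'}c)=\Rb_\Delta(c)\\
  \Rb_\Delta(z)=v_{\#\Delta-z-1} \qquad
  \Rb_\Delta(c\,(\dn{D}d))=\Rb_{\Delta\tr d}(c)\;\Rb_\Delta(\dn{D}d)\\
  \Rb_\Delta(\rec(F,a,G,c))=\rec\bigl(\Rb_{\Delta.\Nd}(F(b_0)),\ \Rb_\Delta(\dn{F(\ze)}a),\
     \Rb_{\Delta.\Nd.F(b_0)}(\dn{F(\su b_0)}G(b_0,b_1)),\ \Rb_\Delta(c)\bigr),
\end{gather*}
where $b_0=\gamma_\Delta(\Nd)$ and $b_1=\gamma_{\Delta.\Nd}(F(b_0))$. The terms produced
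are normal forms by construction.

\begin{definition}
  Let $\rho_\cdot:=\one$ and
  $\rho_{\Gamma.B}:=(\rho_\Gamma,\gamma_\Gamma(\ev{B}\rho_\Gamma))$. The NbE algorithm is
  \[
    \nbe^T_\Gamma(t):=\Rb_\Gamma(\dn{\ev{T}\rho_\Gamma}\ev{t}\rho_\Gamma).
  \]
\end{definition}

\section{A Gluing Model over Pairs of Values}

In this section, we define the model. A bold letter denotes a pair, as in $\p a=(a,a')$,
and the plain letter denotes its first component. Operations act on pairs componentwise. A
single value in place of a pair stands for the diagonal pair. Readback is the exception:
\begin{center}
  $\Rb_\Delta(\p X)$ is defined if $\Rb_\Delta(X)$ and $\Rb_\Delta(X')$ are defined and
  equal, and is then their common value.
\end{center}
Every assertion about a partial expression includes that the expression is defined. All
stacks from here on are well formed. We define
\[
  \Delta\vdash t\rb\p X:T \quad:\Longleftrightarrow\quad
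  \Delta'\vdash t^+\approx\Rb_{\Delta'}(\p X):T^+ \text{ for all } \Delta'\ge\Delta.
\]
This relation implies $\Delta\vdash t:T$. It is preserved by local extension and by
replacing $t$ or $T$ with an equivalent term. Since $v_0[\wk]^m\approx v_m$, we have
\begin{equation}\label{eq:var}
  \Delta.S\vdash v_0\rb\#\Delta:S^+.
\end{equation}

\subsection{Elements and Universes}

The sets $\El_\Delta(D)$ and $\Uc_i(\Delta)$ consist of entries $e\sim\p d$, made of an
operand and a pair. An \emph{argument for $D$ over $\Delta$} is a stack $\Delta'$ with an
entry $e\sim\p d\in\El_{\Delta'}(D)$ such that $\Delta'\tr e\ge\Delta$. If $D$ is a value,
the last condition just says $\Delta'\ge\Delta$.

\begin{definition}\label{def:model}
  The partial function $\El$ is given by the following clauses.
  \begin{itemize}
  \item $\El_\Delta(\lock)$ consists of the $k\sim k$ with $\Delta\vdash k:\lock$.
  \item $\El_\Delta(\Ud_j):=\Uc_j(\Delta)$.
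  \item $\El_\Delta(\up{A}C)$ consists of the $t\sim\up{\p A_1}\p c$, for any $\p A_1$,
    with $\Delta\vdash t\rb\p c:\Rb_\Delta(C)$.
  \item $\El_\Delta(\Nd)$ is the least set that contains $t\sim\ze$ if
    $\Delta\vdash t\approx\ze:\Nat$, contains $t\sim\su\p a$ if
    $\Delta\vdash t\approx\su s:\Nat$ and it contains $s\sim\p a$, and contains
    $t\sim\up{\Nd}\p c$ if $\Delta\vdash t\rb\p c:\Nat$.
  \item $\El_\Delta(\Pid(D,F))$ consists of the $t\sim\p f$ such that
    $\Delta\vdash t:\Rb_\Delta(\Pid(D,F))$ and
    \[
      t^+e\sim\p f\cdot\p d\in\El_{\Delta'}(F(d))
      \quad\text{for every argument $(\Delta',e\sim\p d)$ for $D$ over $\Delta$.}
    \]
  \end{itemize}
  For $i\le\omega$, the family $\Uc_i$ is generated by the rules
  \begin{mathpar}
    \inferrule{\Delta\vdash T\rb\p C:\Se_i}{T\sim\up{\p A}\p C\in\Uc_i(\Delta)}

    \inferrule{\Delta\vdash T\approx\Nat:\Se_i}{T\sim\Nd\in\Uc_i(\Delta)}

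    \inferrule{j<i \\ \Delta\vdash T\approx\Se_j:\Se_i}{T\sim\Ud_j\in\Uc_i(\Delta)}

    \inferrule{\Delta\vdash B:\Se_i \\ \Delta.B\vdash T_1:\Se_i \\
      \Delta\vdash T\approx\Pi B.T_1:\Se_i \\\\
      B^+\sim\p D\in\Uc_i(\Delta') \text{ for all } \Delta'\ge\Delta \\\\
      T_1[I^+,e]\sim\p F(\p d)\in\Uc_i(\Delta')
      \text{ for every argument } (\Delta',e\sim\p d) \text{ for } D \text{ over } \Delta}
      {T\sim\Pid(\p D,\p F)\in\Uc_i(\Delta)}
  \end{mathpar}
  A premise $\lock\sim\p D\in\Uc_i(\Delta)$ is an abbreviation for $\p D=\lock$.
\end{definition}

We read this definition in stages, in the manner of Allen~\cite{Allen}. At stage $i$, the
$\Uc_j$ with $j<i$ are given. We first generate the graph of $\El$ inductively, allowing
the clause for $\Ud_j$ only when $j<i$. The clause for $\Pid$ applies once all instances of
$\El$ that it consults have values. There is one clause for each head constructor, so the
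graph is functional by induction. We then generate $\Uc_i$, which is now an ordinary
inductive definition. By induction on its rules, $\El_\Delta(A)$ is defined whenever
$T\sim\p A\in\Uc_i(\Delta)$. The clauses for $\El$ do not mention $i$, so later stages only
enlarge its domain. Thus $\El$ needs no level index.

\begin{lemma}\label{lem:univ}
  Let $T\sim\p A\in\Uc_i(\Delta)$. Then $T\sim\p A\in\Uc_j(\Delta)$ for $i\le j\le\omega$.
  Moreover $T'\sim\p A\in\Uc_i(\Delta)$ if $\Delta\vdash T\approx T':\Se_i$, and
  $T^+\sim\p A\in\Uc_i(\Delta')$ if $\Delta'\ge\Delta$.
\end{lemma}
\begin{proof}
  Each rule instance for $i$ is one for $j$, which gives the first claim. For the others,
  reapply the last rule. To extend the rule for $\Pid$, use
  $T^+\approx\Pi B^+.T_1[q(I^+)]$. An argument over $\Delta'$ is an argument over $\Delta$,
  and $T_1[q(I^+)][I^+,e]\approx T_1[I^+,e]$, so the second claim supplies the last
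  premise.
\end{proof}

\subsection{Realizability}

\begin{theorem}[Realizability]\label{thm:real}
  Let $T\sim\p A\in\Uc_i(\Delta)$.
  \begin{enumerate}
  \item $\Delta\vdash T\rb\p A:\Se_i$.
  \item If $t\sim\p a\in\El_\Delta(A)$, then $\Delta\vdash t\rb\dn{\p A}\p a:T$.
  \item If $\Delta\vdash t\rb\p c:T$, then $t\sim\up{\p A}\p c\in\El_\Delta(A)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Induction on $i$, and then on the derivation of $T\sim\p A$.
  \begin{itemize}[label=Case,leftmargin=3.2em]
  \item $\up{\p A_0}\p C$. Claim (1) is the premise. It gives $T\approx\Rb_\Delta(C)$, so
    (2) and (3) hold by definition.
  \item $\Nd$. Claims (1) and (3) hold by definition. Claim (2) is an induction on
    $\El_\Delta(\Nd)$, using congruence for $\mathsf{su}$.
  \item $\Ud_j$. Claim (1) follows from the premise, (2) is (1) at level $j$, and (3) is
    the rule for neutral types in $\Uc_j$.
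  \item $\Pid(\p D,\p F)$, with $T\approx\Pi B.T_1$. We need two facts about arguments for
    $D$ over $\Delta$.
    \begin{enumerate}[label=(\alph*)]
    \item Every argument $(\Delta',e\sim\p d)$ satisfies
      $\Delta'\vdash e\rb\dn{\p D}\p d:B^+$.
    \item If $\Delta'\ge\Delta$ and $\p\gamma=\gamma_{\Delta'}(\p D)$, then
      $(\Delta'.B^+,g\sim\p\gamma)$ is an argument.
    \end{enumerate}
    If $B$ is a type, (a) is IH (2), and (b) is IH (3) applied to~\eqref{eq:var}. If
    $B=\lock$, (a) holds because $\Rb(k)=k$, and (b) because $1\in L$ and
    $(\Delta'.\lock)\tr 1=\Delta'$.

    For (1) and (2), fix $\Delta'\ge\Delta$ and take the argument from (b). For it, the
    substitution $(I^+,g)$ in the last premise is $q(I^+)$. By IH (1) and congruence,
    \[
      T^+\approx\Pi B^+.T_1[q(I^+)]
      \approx\Pi\,\Rb_{\Delta'}(\p D).\Rb_{\Delta'.B^+}(\p F(\p\gamma))=\Rb_{\Delta'}(\p A).
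    \]
    This proves (1). In particular, the typing condition in $\El_\Delta(A)$ is equivalent
    to $\Delta\vdash t:T$. If $t\sim\p a\in\El_\Delta(A)$, then
    $t^+g\sim\p a\cdot\p\gamma\in\El_{\Delta'.B^+}(F(\gamma))$. By $\eta$ and IH (2),
    \[
      t^+\approx\lambda_B(t^+g)
      \approx\lambda_B\,\Rb_{\Delta'.B^+}(\dn{\p F(\p\gamma)}(\p a\cdot\p\gamma))
      =\Rb_{\Delta'}(\dn{\p A}\p a).
    \]
    For (3), take any argument $(\Delta',e\sim\p d)$ and any $\Delta''\ge\Delta'$. By
    Lemma~\ref{lem:local}, $\Delta''\tr e\ge\Delta$. That lemma, the hypothesis on $t$ and
    (a) give
    \[
      (t^+e)^+\approx t^+e^+\approx\Rb_{\Delta''\tr e}(\p c)\;\Rb_{\Delta''}(\dn{\p D}\p d)
      =\Rb_{\Delta''}(\p c\,(\dn{\p D}\p d)).
    \]
    Hence $\Delta'\vdash t^+e\rb\p c\,(\dn{\p D}\p d):T_1[I^+,e]$. By IH (3),
    $\El_{\Delta'}(F(d))$ relates $t^+e$ to $\up{\p F(\p d)}(\p c\,(\dn{\p D}\p d))$, which
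    is $(\up{\p A}\p c)\cdot\p d$. \qedhere
  \end{itemize}
\end{proof}

By (3), \eqref{eq:var} and Lemma~\ref{lem:univ}, fact (b) now holds in general:
\begin{equation}\label{eq:fresh}
  \text{if } B\sim\p D\in\Uc_i(\Delta), \text{ then }
  (\Delta.B,\ g\sim\gamma_\Delta(\p D)) \text{ is an argument for $D$ over $\Delta$.}
\end{equation}

\subsection{Properties of the Model}

\begin{lemma}\label{lem:el}
  Let $T\sim\p A\in\Uc_i(\Delta)$ and $t\sim\p a\in\El_\Delta(A)$. If
  $\Delta\vdash t\approx t':T$, then $t'\sim\p a\in\El_\Delta(A)$. If $\Delta'\ge\Delta$,
  then $t^+\sim\p a\in\El_{\Delta'}(A)$.
\end{lemma}
\begin{proof}
  Induction on $T\sim\p A$. Realizability gives $T^+\approx\Rb_{\Delta'}(A)$ for all
  $\Delta'\ge\Delta$, which settles the typing conditions. For neutral types the claims are
  properties of $\rb$, for $\Nd$ they follow by induction on $\El_\Delta(\Nd)$, and for
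  $\Ud_j$ they are Lemma~\ref{lem:univ}. For $\Pid$, arguments are well typed by
  realizability, so $t^+e\approx t'^+e:T_1[I^+,e]$, and the IH gives the first claim. The
  second holds because arguments over $\Delta'$ are arguments over $\Delta$.
\end{proof}

By Lemmas~\ref{lem:univ} and~\ref{lem:el}, we may rewrite the term of an entry along
$\approx$, and we do so silently.

Call a set of entries a \emph{PER} if it has two properties. With $t\sim(a,a')$ it contains
$t\sim(a',a)$. With $t\sim(a,a')$ and $t'\sim(a',a'')$ it contains $t\sim(a,a'')$; no
relation between $t$ and $t'$ is assumed. With $t\sim(a,a')$, a PER therefore also contains
$t\sim(a,a)$ and $t\sim(a',a')$.

\begin{lemma}\label{lem:per}
  $\Uc_i(\Delta)$ is a PER. If $T\sim(A,A')\in\Uc_i(\Delta)$, then $\El_\Delta(A)$ is a PER
  and equals $\El_\Delta(A')$.
\end{lemma}
\begin{proof}
  By induction on $i$ and then on $T\sim(A,A')$, we prove the second sentence together with
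  two claims about $\Uc_i(\Delta)$: it contains $T\sim(A',A)$, and if it contains
  $T'\sim(A',A'')$ then it contains $T\sim(A,A'')$. The head of $A'$ forces both given
  derivations to end in the same rule.

  For neutral types and $\Nd$, the claims hold because equality of readbacks is symmetric
  and transitive; $\Nd$ needs an inner induction on $\El_\Delta(\Nd)$. For $\Ud_j$ we use
  the outer IH.

  Let $A=\Pid(D,F)$ and $A'=\Pid(D',F')$. By the IH, or trivially for a lock, the claims
  hold for $D$ and $D'$. So these have the same arguments, and an argument $e\sim(d,d')$
  yields arguments $e\sim(d',d)$, $e\sim(d,d)$ and $e\sim(d',d')$. By the IH at these,
  \[
    \El_{\Delta'}(F(d))=\El_{\Delta'}(F'(d'))=\El_{\Delta'}(F(d'))=\El_{\Delta'}(F'(d)),
  \]
  and this set is a PER. Realizability gives $\Rb_\Delta(A)=\Rb_\Delta(A')$. Hence
  $\El_\Delta(A)=\El_\Delta(A')$.

  It remains to check symmetry and transitivity at each argument $e\sim(d,d')$. For
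  symmetry, instantiate the given entry at $(d',d)$ and swap the result. For transitivity,
  instantiate the first entry at $(d,d)$ and the second at $(d,d')$, and compose the
  results. For entries of $\El_\Delta(A)$, these steps take place in the displayed PER. For
  entries of $\Uc_i(\Delta)$, they are instances of the IH.
\end{proof}

\subsection{Gluing of Substitutions}

We write $\Delta\Vdash(e:B)\sim(\p d:\p D)$ if $B\sim\p D\in\Uc_\omega(\Delta)$ and
$e\sim\p d\in\El_\Delta(D)$. Substitutions are related to pairs of environments by
\begin{mathpar}
  \inferrule{\Delta\vdash\sigma:\cdot}{\sigma\sim\p\rho\in\Sub_\Delta(\cdot)}

  \inferrule{\sigma\sim\p\rho\in\Sub_{\Delta\tr e}(\Gamma) \\
             \Delta\Vdash(e:B[\sigma])\sim(\p d:\ev{B}\p\rho)}
            {(\sigma,e)\sim(\p\rho,\p d)\in\Sub_\Delta(\Gamma.B)}

  \inferrule{\sigma\sim\p\rho\in\Sub_\Delta(\Gamma) \\ \Delta\vdash\sigma\approx\sigma':\Gamma}
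            {\sigma'\sim\p\rho\in\Sub_\Delta(\Gamma)}
\end{mathpar}
An entry is \emph{literal} if it is derived without the third rule. By induction, the
substitution of every entry is well typed, and is equivalent to that of a literal entry
with the same environments.

\begin{lemma}\label{lem:sub}
  Let $\sigma\sim\p\rho\in\Sub_\Delta(\Gamma)$.
  \begin{enumerate}
  \item If $\Delta'\ge\Delta$, then $\sigma^+\sim\p\rho\in\Sub_{\Delta'}(\Gamma)$.
  \item $\Sub_\Delta(\Gamma)$ is a PER.
  \item If the entry is literal and $\Gamma\tr n$ is defined, then
    $n[\sigma]=n[\rho]=n[\rho']$ and
    $\sigma\tr n\sim\p\rho\tr n\in\Sub_{\Delta\tr n[\sigma]}(\Gamma\tr n)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  It suffices to treat literal entries, by induction on $\Gamma$. For (1), use
  Lemmas~\ref{lem:local}, \ref{lem:univ} and~\ref{lem:el}. For (2), use
  Lemma~\ref{lem:per}. For (3), the lists $\sigma$, $\rho$ and $\rho'$ have one item for
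  each binder of $\Gamma$, and the same offset at each lock. Truncation removes
  corresponding items, and so leads to a subderivation.
\end{proof}

\section{Completeness and Soundness}

In this section, we check the rules of \mint{} against the model. Write
$\evv{X}{X'}\p\rho$ for the pair $(\ev{X}\rho,\ev{X'}\rho')$.

\begin{definition}
  A derivable equivalence is \emph{valid} if the corresponding condition below holds for
  all $\Delta$ and all $\sigma\sim\p\rho\in\Sub_\Delta(\Gamma)$:
  \begin{align*}
    \Gamma\vdash t\approx t':T &\quad\text{requires}\quad
      \Delta\Vdash(t[\sigma]:T[\sigma])\sim(\evv{t}{t'}\p\rho:\ev{T}\p\rho),\\
    \Gamma\vdash\delta\approx\delta':\Gamma' &\quad\text{requires}\quad
      \delta\circ\sigma\sim\evv{\delta}{\delta'}\p\rho\in\Sub_\Delta(\Gamma'),\\
    \vdash\Gamma\approx\Gamma' &\quad\text{requires}\quad
      \sigma\sim\p\rho\in\Sub_\Delta(\Gamma').
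  \end{align*}
  A derivable typing is valid if the corresponding reflexive equivalence is. Every
  derivable $\vdash\Gamma$ is valid.
\end{definition}

The first condition has a \emph{type part}, in $\Uc_\omega$, and an \emph{element part}, in
$\El$. For $T=\Se_i$ it amounts to $t[\sigma]\sim\evv{t}{t'}\p\rho\in\Uc_i(\Delta)$.

We show that each rule preserves validity. A typing rule is the diagonal case of its
congruence rule, so we treat the two together. Each proof fixes an entry $\sigma\sim\p\rho$
in $\Delta$ for the stack of the conclusion. The conditions respect equivalence of $\sigma$,
so we may take this entry to be literal. By Lemmas~\ref{lem:sub}(3) and~\ref{lem:syn}(1),
a premise $\Gamma\vdash n\approx n:\lock$ then satisfies the first condition too. So for
both kinds of operand, a premise $\Gamma\vdash e\approx e':B$ gives
\begin{equation}\label{eq:operand}
  e[\sigma]\sim\evv{e}{e'}\p\rho\in\El_\Delta(\ev{B}\rho)
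  \qquad\text{and}\qquad
  \sigma\tr e\sim\p\rho\tr e\in\Sub_{\Delta\tr e[\sigma]}(\Gamma\tr e).
\end{equation}

\subsection{Structural Rules}

\begin{lemma}\label{lem:struct}
  Symmetry, transitivity, conversion, cumulativity and the rules for stack equivalence
  preserve validity.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:sub}(2), $\sigma$ is also related to $(\rho',\rho)$ and $(\rho,\rho)$.
  For symmetry, instantiate the premise at $(\rho',\rho)$ and swap. For transitivity,
  instantiate the premises at $(\rho,\rho)$ and $(\rho,\rho')$ and compose. These steps
  take place in the PER $\Sub_\Delta(\Gamma')$, or in the PER
  $\El_\Delta(\ev{T}\rho)=\El_\Delta(\ev{T}\rho')$ of Lemma~\ref{lem:per}.

  Now let $\Gamma\vdash T\approx T':\Se_i$ be valid. Then $T'\approx T'$ is valid, so
  $T'[\sigma]\sim\ev{T'}\p\rho\in\Uc_\omega(\Delta)$. Instantiating $T\approx T'$ at
  $(\rho,\rho)$ gives $\El_\Delta(\ev{T}\rho)=\El_\Delta(\ev{T'}\rho)$. These two facts
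  prove conversion of terms, and the step of stack equivalence that adds a type. The steps
  for $\cdot$ and $\lock$, and conversion of codomains, hold by definition. Cumulativity is
  Lemma~\ref{lem:univ}.
\end{proof}

\begin{lemma}\label{lem:subst}
  The rules for $v_x$, $I$, $\wk$, $\delta\circ\delta'$, $t[\delta]$ and $(\delta,e)$
  preserve validity.
\end{lemma}
\begin{proof}
  For $v_x$, we have $\sigma=(\sigma_0,s_x,\dots,s_0)$ and
  $\p\rho=(\p\rho_0,\p a_x,\dots,\p a_0)$. Up to rewriting, the goal is
  $\Delta\Vdash(s_x:S_x[\sigma_0])\sim(\p a_x:\ev{S_x}\p\rho_0)$, which is a premise in the
  derivation of the entry. The goals for $I$ and $\wk$ are the entry itself and its first
  premise. For composition, instantiate the premises one after the other.

  For $t[\delta]\approx t'[\delta']$, instantiate $t\approx t'$ at
  $\delta\circ\sigma\sim\ev{\delta}\p\rho$ for the type part, and at
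  $\delta\circ\sigma\sim\evv{\delta}{\delta'}\p\rho$ for the element part.

  For $(\delta,e)\approx(\delta',e')$, we have
  $(\delta,e)\circ\sigma\approx(\delta\circ(\sigma\tr e),e[\sigma])$, and we apply the
  second rule of $\Sub$. Its first premise is $\delta\approx\delta'$ instantiated at
  $\sigma\tr e\sim\p\rho\tr e$. Instantiating $B:\Se_i$ at the result gives the type part
  of its second premise, and~\eqref{eq:operand} gives the element part.
\end{proof}

\subsection{Functions and Boxes}

Let $\Gamma\vdash B:\Se_i$ be valid and $\sigma\sim\p\rho\in\Sub_\Delta(\Gamma)$. By
Lemma~\ref{lem:sub}(1) and the second rule of $\Sub$,
\begin{equation}\label{eq:ext}
  (\sigma^+,e)\sim(\p\rho,\p d)\in\Sub_{\Delta'}(\Gamma.B)
  \quad\text{for every argument $(\Delta',e\sim\p d)$ for $\ev{B}\rho$ over $\Delta$.}
\end{equation}
The environments $\p\rho$ are unchanged here, even when $e$ is a level and $\Delta'$ has
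more contexts than $\Delta$.

\begin{lemma}\label{lem:pi}
  The rules for $\Pi B.T$, $\lambda_B t$ and $t\,e$ preserve validity.
\end{lemma}
\begin{proof}
  A valid premise in $\Gamma.B$ can be instantiated at~\eqref{eq:ext} for every argument.
  For $B=\lock$, the argument $(\Delta.\lock,1\sim 1)$ shows that the bodies formed from
  its terms and its type are defined. Lemma~\ref{lem:body} therefore applies to all bodies
  below.
  \begin{itemize}[label=Case,leftmargin=3.2em]
  \item $\Pi B.T\approx\Pi B'.T':\Se_i$. Apply the $\Pid$ rule of $\Uc_i$ with
    $(\Pi B.T)[\sigma]\approx\Pi B[\sigma].T[q\sigma]$. Its premise on $B[\sigma]$ follows
    from the validity of $B\approx B'$ and Lemma~\ref{lem:univ}. Since
    $T[q\sigma][I^+,e]\approx T[\sigma^+,e]$, its last premise reads
    \[
      T[\sigma^+,e]\sim\evv{T}{T'}(\p\rho,\p d)\in\Uc_i(\Delta').
    \]
    This is $T\approx T'$ instantiated at~\eqref{eq:ext}.
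  \item $\lambda_B t\approx\lambda_B t':\Pi B.T$. Instantiating $t\approx t'$
    at~\eqref{eq:ext} gives
    \[
      \Delta'\Vdash(t[\sigma^+,e]:T[\sigma^+,e])\sim
      (\evv{t}{t'}(\p\rho,\p d):\ev{T}(\p\rho,\p d)).
    \]
    The type parts give the type part of the goal, as in the previous case with
    $i=\omega$. Realizability then gives the typing condition in $\El$. The element parts
    give the remaining condition, because $((\lambda_B t)[\sigma])^+e\approx t[\sigma^+,e]$.
  \item $t\,e\approx t'e':T[I,e]$. Put $\Delta_0=\Delta\tr e[\sigma]$.
    By~\eqref{eq:operand},
    \[
      t[\sigma\tr e]\sim\evv{t}{t'}(\p\rho\tr e)\in\El_{\Delta_0}(\ev{\Pi B.T}(\rho\tr e)),
    \]
    and $(\Delta,e[\sigma]\sim\evv{e}{e'}\p\rho)$ is an argument over $\Delta_0$. Applying
    the first to the second gives the element part. For the type part, use the argument
    $(\Delta,e[\sigma]\sim\ev{e}\p\rho)$ to extend $\sigma\tr e\sim\p\rho\tr e$
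    by~\eqref{eq:ext}, and instantiate the premise $T:\Se_i$ there. \qedhere
  \end{itemize}
\end{proof}

The last case needs no injectivity of $\Pi$ or $\square$, because $\El$ is indexed by a
value and not by a syntactic type.

\subsection{Natural Numbers and Universes}

We state the lemma on recursion for arbitrary bodies with the right instances, so that it
also covers the substitution axiom for $\rec$.

\begin{lemma}\label{lem:rec}
  Let $\Gamma.\Nat\vdash M\approx M':\Se_i$, $\Gamma\vdash s\approx s':M[I,\ze]$ and
  $\Gamma.\Nat.M\vdash u\approx u':M[\nu]$ be valid, and let
  $\sigma\sim\p\rho\in\Sub_\Delta(\Gamma)$. Let $\p a=\evv{s}{s'}\p\rho$, and let $\p F$
  and $\p G$ be pairs of bodies with
  \[
    \p F(\p b)=\evv{M}{M'}(\p\rho,\p b) \qquad\qquad
    \p G(\p b,\p b_1)=\evv{u}{u'}(\p\rho,\p b,\p b_1)
  \]
  whenever the right sides are defined. Put
  $r(t):=\rec(M[q\sigma],s[\sigma],u[qq\sigma],t)$. If $t\sim\p b\in\El_\Delta(\Nd)$, then
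  $r(t)\sim\dorec(\p F,\p a,\p G,\p b)\in\El_\Delta(F(b))$.
\end{lemma}
\begin{proof}
  Let $\Delta'\ge\Delta$, $t_0\sim\p b_0\in\El_{\Delta'}(\Nd)$ and
  $t_1\sim\p b_1\in\El_{\Delta'}(F(b_0))$. We can extend $\sigma^+\sim\p\rho$ by the first
  entry, and then by the second because $M\approx M$ is valid. So the hypotheses give
  \begin{align}
    M[\sigma^+,t_0] &\sim\p F(\p b_0)\in\Uc_i(\Delta'), \label{eq:M}\\
    s[\sigma] &\sim\p a\in\El_\Delta(F(\ze)), \label{eq:s}\\
    u[\sigma^+,t_0,t_1] &\sim\p G(\p b_0,\p b_1)\in\El_{\Delta'}(F(\su b_0)), \label{eq:u}
  \end{align}
  where~\eqref{eq:M} needs only the first entry. We use induction on $t\sim\p b$.
  \begin{itemize}[label=Case,leftmargin=3.2em]
  \item $t\approx\ze$. Then $r(t)\approx s[\sigma]$, and~\eqref{eq:s} is the goal.
  \item $t\approx\su t_0$ and $\p b=\su\p b_0$. Then $r(t)\approx u[\sigma,t_0,r(t_0)]$.
    Apply~\eqref{eq:u} to the IH.
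  \item $\p b=\up{\Nd}\p c$ and $\Delta\vdash t\rb\p c:\Nat$. By~\eqref{eq:M} and
    Theorem~\ref{thm:real}(3), it suffices to show
    $\Delta\vdash r(t)\rb\rec(\p F,\p a,\p G,\p c):M[\sigma,t]$. For $\Delta'\ge\Delta$,
    \[
      r(t)^+\approx\rec(M[q(\sigma^+)],\ s[\sigma]^+,\ u[qq(\sigma^+)],\ t^+).
    \]
    By~\eqref{eq:fresh}, the fresh values $\p b_0=\gamma_{\Delta'}(\Nd)$ and
    $\p b_1=\gamma_{\Delta'.\Nat}(\p F(\p b_0))$ are related to the last variables of
    $\Delta'.\Nat$ and of $\Delta'.\Nat.M[q(\sigma^+)]$. Instantiate~\eqref{eq:M} in the
    first of these stacks and~\eqref{eq:u} in the second. Parts (1) and (2) of
    Theorem~\ref{thm:real}, applied to the results and to~\eqref{eq:s}, show that the first
    three components above are equivalent to the readbacks of $\p F(\p b_0)$,
    $\dn{\p F(\ze)}\p a$ and $\dn{\p F(\su\p b_0)}\p G(\p b_0,\p b_1)$. The types needed
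    for part (2) are instances of~\eqref{eq:M}. The fourth component is equivalent to
    $\Rb_{\Delta'}(\p c)$ by assumption. Congruence for $\rec$ concludes. \qedhere
  \end{itemize}
\end{proof}

\begin{lemma}\label{lem:nat}
  The rules for $\Se_i$, $\Nat$, $\ze$, $\mathsf{su}$ and $\rec$ preserve validity.
\end{lemma}
\begin{proof}
  The first four are clauses of Definition~\ref{def:model}. For $\rec$, the type part is
  $M:\Se_i$ instantiated at $(\sigma,t[\sigma])\sim(\p\rho,\ev{t}\p\rho)$. The element part
  is Lemma~\ref{lem:rec}, applied to $t[\sigma]\sim\evv{t}{t'}\p\rho$ and the bodies built
  by evaluation.
\end{proof}

\subsection{Axioms}

\begin{lemma}\label{lem:ax}
  Every axiom with valid premises is valid.
\end{lemma}
\begin{proof}
  Let the axiom be $l\approx r$, and rename its substitution to $\delta$ where it would
  clash with our fixed $\sigma$. The typing rules type $l$ from the premises, so this
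  typing is valid by Lemmas~\ref{lem:subst}, \ref{lem:pi} and~\ref{lem:nat}.

  If $l$ is a term, the type so obtained may differ from the one stated in the axiom. In
  that case it is one of $T[I]$, $T[\wk][\delta,s]$, $\Se_i[\delta]$, $\Nat[\delta]$ and
  $T[I,e][\delta]$, and the stated type is respectively $T$, $T[\delta]$, $\Se_i$, $\Nat$
  and $T[\delta\tr e,e[\delta]]$. In each case the two types are equivalent and have the
  same value, in the last case by Lemma~\ref{lem:evtrunc}.

  Thus the required condition holds for the pair $(\ev{l}\rho,\ev{l}\rho')$. It remains to
  replace $\ev{l}\rho'$ by $\ev{r}\rho'$.

  \emph{First group.} Here $\ev{r}\rho'$ is defined and equal to $\ev{l}\rho'$. For
  $(\lambda_B t)\,e$ this is Lemma~\ref{lem:body}. For $(t\,n)[\delta]$ and
  $(\delta',n)\circ\delta$ it is Lemma~\ref{lem:evtrunc}. In the last two axioms, validity
  of $\delta$ shows that $\ev{\delta}\rho'$ has the form $(\rho_0,a)$ or $(\rho_0,k)$. The
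  right side rebuilds this environment, by Lemma~\ref{lem:evtrunc} in the second case. All
  other cases unfold the definition of evaluation.

  \emph{Second group.} For both kinds of binder,
  $\ev{q\delta}(\rho',d)=(\ev{\delta}\rho',d)$. So if $\body_B(t,\ev{\delta}\rho')$ is
  defined, then so is $\body_B(t[q\delta],\rho')$, and by Lemma~\ref{lem:body} the two have
  the same instances. The $\Pid$ clauses of $\Uc_i$ and $\El$ use a second component's body
  only through its instances. This proves the substitution axioms for $\Pi B.T$ and
  $\lambda_B t$. The one for $\rec$ is Lemma~\ref{lem:rec} at
  $\delta\circ\sigma\sim\ev{\delta}\p\rho$, with $\langle M[q\delta],\rho'\rangle$ and
  $\langle u[qq\delta],\rho'\rangle$ as the second bodies.

  For $\eta$, let $f'=\ev{t}\rho'$. The term under the binder in $r$ evaluates in
  $(\rho',d)$ to $f'\cdot d$. For $B=\lock$ and $d=1$ this is defined, since
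  $(\Delta.\lock,1\sim 1)$ is an argument. Hence $\ev{r}\rho'$ is defined, and
  $\ev{r}\rho'\cdot d=f'\cdot d$ by Lemma~\ref{lem:body}. The clause for $\El$ uses $f'$
  only through these applications.
\end{proof}

\subsection{Fundamental Theorem}

\begin{theorem}[Fundamental]\label{thm:fund}
  Every derivable judgment is valid.
\end{theorem}
\begin{proof}
  Induction on the derivation, by Lemmas~\ref{lem:struct}, \ref{lem:subst}, \ref{lem:pi},
  \ref{lem:nat} and~\ref{lem:ax}.
\end{proof}

\begin{lemma}\label{lem:init}
  If $\vdash\Gamma$, then $I\sim(\rho_\Gamma,\rho_\Gamma)\in\Sub_\Gamma(\Gamma)$.
\end{lemma}
\begin{proof}
  Induction on $\Gamma$. The empty stack is the first rule of $\Sub$. For $\Gamma.B$,
  Theorem~\ref{thm:fund} and the IH give $B\sim\ev{B}\rho_\Gamma\in\Uc_i(\Gamma)$. Applying
  \eqref{eq:ext} to the argument~\eqref{eq:fresh} relates $qI$ to $\rho_{\Gamma.B}$, and
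  $qI\approx I$.
\end{proof}

\begin{theorem}[Completeness and soundness]\label{thm:main}
  In each of the systems $K$, $T$, $K4$ and $S4$:
  \begin{enumerate}
  \item if $\Gamma\vdash t\approx t':T$, then $\nbe^T_\Gamma(t)$ and $\nbe^T_\Gamma(t')$
    are defined and equal;
  \item if $\Gamma\vdash t:T$, then $\nbe^T_\Gamma(t)$ is defined and
    $\Gamma\vdash t\approx\nbe^T_\Gamma(t):T$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $\Gamma\vdash t\approx t':T$. By Theorem~\ref{thm:fund} and Lemma~\ref{lem:init}, the
  values $A=\ev{T}\rho_\Gamma$ and $\p a=(\ev{t}\rho_\Gamma,\ev{t'}\rho_\Gamma)$ are
  defined, and $\Gamma\Vdash(t:T)\sim(\p a:A)$. By Theorem~\ref{thm:real}(2),
  \[
    \Gamma\vdash t\approx\Rb_\Gamma(\dn{A}\p a):T.
  \]
  That the right side is defined is claim (1). The equivalence itself, for $t'=t$, is
  claim (2).
\end{proof}

The proof uses the bodies of boxes only through Lemma~\ref{lem:body}. If we instead set
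$\body_\lock(t,\rho):=\langle t,\rho\rangle$ and
$\langle t,\rho\rangle(k):=\ev{t}(\rho,k)$, that lemma holds by definition.
Theorem~\ref{thm:main} therefore also holds for this variant of the algorithm, which has no
modal transformations at all.

\begin{thebibliography}{99}

\bibitem{Abel}
A.~Abel. \emph{Normalization by Evaluation: Dependent Types and Impredicativity}.
Habilitation thesis, Ludwig-Maximilians-Universit\"at M\"unchen, 2013.

\bibitem{AOV}
A.~Abel, J.~\"Ohman and A.~Vezzosi. Decidability of conversion for type theory in type
theory. \emph{Proc. ACM Program. Lang.} 2 (POPL), 2018.

\bibitem{Allen}
S.~F. Allen. A non-type-theoretic definition of Martin-L\"of's types. In \emph{LICS}, 1987.

\bibitem{AK}
T.~Altenkirch and A.~Kaposi. Normalisation by evaluation for type theory, in type theory.
\emph{Logical Methods in Computer Science} 13(4), 2017. arXiv:1612.02462.

\bibitem{BGM}
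P.~Bahr, H.~B. Grathwohl and R.~E. M{\o}gelberg. The clocks are ticking: No more delays!
In \emph{LICS}, 2017.

\bibitem{Coquand}
T.~Coquand. Canonicity and normalization for dependent type theory. \emph{Theoretical
Computer Science} 777, 2019. arXiv:1810.09367.

\bibitem{DP}
R.~Davies and F.~Pfenning. A modal analysis of staged computation. \emph{J. ACM} 48(3),
2001.

\bibitem{FLL}
T.~Felicissimo, M.~Lennon-Bertrand and Y.~Leray. From reduction-free to algorithmic
normalisation in dependent type theory. arXiv:2612.35042, 2026.

\bibitem{Gratzer}
D.~Gratzer. Normalization for multimodal type theory. \emph{Logical Methods in Computer
Science} 22(1), 2026. arXiv:2301.11842.

\bibitem{GCKGB}
D.~Gratzer, E.~Cavallo, G.~A. Kavvos, A.~Guatto and L.~Birkedal. Modalities and parametric
adjoints. \emph{ACM Trans. Comput. Logic} 23(3), 2022.

\bibitem{GSB}
D.~Gratzer, J.~Sterling and L.~Birkedal. Implementing a modal dependent type theory.
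\emph{Proc. ACM Program. Lang.} 3 (ICFP), 2019.

\bibitem{Hu26}
J.~Z.~S. Hu. Normalization by evaluation with substitutions as operations.
arXiv:2610.21131, 2026.

\bibitem{HJP}
J.~Z.~S. Hu, J.~Jang and B.~Pientka. Normalization by evaluation for modal dependent type
theory. \emph{J. Functional Programming} 33, 2023.

\bibitem{HP}
J.~Z.~S. Hu and B.~Pientka. An investigation on Kripke-style modal type theories.
arXiv:2206.07823, 2022.

\bibitem{VRT}
N.~Valliappan, F.~Ruch and C.~Tom\'e Corti\~nas. Normalization for Fitch-style modal
calculi. \emph{Proc. ACM Program. Lang.} 6 (ICFP), 2022. arXiv:2207.12807.

\end{thebibliography}

\end{document}
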